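\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\bf Example}

\begin{document}

\title{Sharp solvability for SDEs with supercritical form-bounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kinzebulatov and Sem\"enov proved that an SDE has a martingale solution from every point if its drift satisfies $|b(t,\cdot)|^2\le\delta(-\Delta)+g(t)$ with $\delta<4$ and $g\in L^1$. We show that it suffices to have $g\in L^{s}$ with $s=2/(2+\sqrt{4-\delta})<1$. This condition is supercritical. For every $\delta<4$ the exponent is the best one valid in all dimensions: any smaller exponent admits a counterexample in high dimensions. The limiting exponent $1/2$ fails for every $\delta>0$ in every dimension $d\ge3$. The existence proof uses entropy smoothed by the heat semigroup over variable times.
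\end{abstract}

\maketitle

\section{Introduction and main results}

Suppose that a drift $b:[0,1]\times\mathbb R^d\to\mathbb R^d$, $d\ge3$, has singularities of critical order in space. How large may it become over short periods of time before the stochastic differential equation (SDE)
\begin{equation}\label{sde}
dX_t=-b(t,X_t)dt+\sqrt2\,dB_t,\qquad X_0=x\in\mathbb R^d,
\end{equation}
driven by a Brownian motion $B$, ceases to have a martingale solution? We study this question in the following scale of classes. We write $\langle f\rangle=\int f\,dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p}$.

\begin{definition}
Let $\delta>0$ and $0<s\le1$. A Borel vector field $b$ belongs to $\mathbf F_\delta^s$ if there is a function $g\ge0$ with $\int_0^1g^s\,dt<\infty$ such that, for a.e.\ $t\in[0,1]$,
\begin{equation}\label{fb}
\|b(t,\cdot)\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2\qquad\text{for all }\varphi\in W^{1,2}.
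\end{equation}
\end{definition}

The class $\mathbf F_\delta^1$ is the usual class $\mathbf F_\delta$ of form-bounded drifts. The classes grow as $s$ decreases. The parabolic scaling $b\mapsto\lambda b(\lambda^2t,\lambda x)$ multiplies $\int g^s$ by $\lambda^{2s-2}$, so $s=1$ is critical and $s<1$ is supercritical.

\begin{example}\label{ex}
(a) By Hardy's inequality, $b(x)=\sqrt\delta\,\frac{d-2}2|x|^{-2}x$ satisfies \eqref{fb} with $g=0$. For $\delta>4(\frac d{d-2})^2$ there is no solution starting at the origin \cite{BFGM,KiS}.

(b) Let $b\in L^q([0,1],L^p)$, $d<p\le\infty$. By the H\"older and Sobolev inequalities, \eqref{fb} holds for every $\delta>0$ with $g=C_\delta\|b(t)\|_p^{2/(1-d/p)}$. Hence $b\in\mathbf F^s_\delta$ if $\frac dp+\frac{2s}q\le1$.
\end{example}

Kinzebulatov and Sem\"enov \cite{KiS} proved, using De Giorgi's method, that \eqref{sde} has a martingale solution for every $x$ when $b\in\mathbf F_\delta^1$, $\delta<4$. By Example \ref{ex}(a), the constant $4$ is optimal as $d\to\infty$. For time-independent drifts, later papers added the strong Markov and Feller properties \cite{Ki,KiS2} and distributional perturbations \cite{KV}. For small $\delta$ and $g\in L^1$ there are strong solutions, see \cite{LZ} and the references there. The hypotheses of all these results are critical.

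Supercritical existence results without conditions on ${\rm div}\,b$ are known in the Lebesgue scale. Krylov \cite{Kr} proved weak existence for drifts in mixed norm spaces with $\frac dp+\frac1q\le1$. Galeati \cite{G} and Butkovsky--Gallay \cite{BG} treated $L^q([0,1],L^p)$ with $\frac dp+\frac1q<1$, and existence fails if $\frac dp+\frac1q>1$ \cite{Kr,BG}. These spaces do not contain the drift of Example \ref{ex}(a). By Example \ref{ex}(b), Krylov's borderline corresponds to $s=\frac12$.

We connect the two theories. For $0<\delta<4$ put
\[
s_\delta:=\frac{2}{2+\sqrt{4-\delta}}\in\Big]\frac12,1\Big[ .
\]
Martingale solutions are understood as in \cite{KiS}; the definition is recalled in Section \ref{limit}.

\begin{theorem}\label{thm1}
Let $0<\delta<4$ and $b\in\mathbf F_\delta^{s_\delta}$. Then \eqref{sde} has a martingale solution $\mathbb P_x$ for every $x\in\mathbb R^d$. For a.e.\ $t$ its marginal has a density $\rho_t$, and for every $\frac12\le\gamma<s_\delta$
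\begin{equation}\label{est}
\int_0^1\Big(\|\nabla\sqrt{\rho_t}\|_2^2+\mathbb E_x|b(t,\omega_t)|^2\Big)^\gamma dt\le C(d,\delta,\gamma)\Big(1+\int_0^1g^{s_\delta}dt\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
{\rm(i)} Let $0<\delta<4$ and $0<s<s_\delta$. In every sufficiently large dimension there is $b\in\mathbf F_\delta^s$ such that \eqref{sde} has no martingale solution, whatever the initial point.

{\rm(ii)} For every $d\ge3$ and every $\delta>0$ there is $b\in\mathbf F_\delta^{1/2}$ such that \eqref{sde} has no martingale solution starting at $0$.
\end{theorem}

Thus, for $\delta<4$, equation \eqref{sde} is solvable for all $b\in\mathbf F_\delta^s$ in all dimensions if and only if
\[
\delta\le\frac{4(2s-1)}{s^2}.
\]
The threshold $4$ of \cite{KiS} is the end $s=1$ of this curve, and Krylov's exponent $s=\frac12$ is the other end.

Theorem \ref{thm1} contains the main theorem of \cite{KiS}. It also applies to $b=b_1+b_2$ with $b_1\in\mathbf F_\delta$, $\delta<4$, and
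\[
b_2\in L^q([0,1],L^p),\qquad \frac dp+\frac{2s_\delta}q<1,
\]
because adding $b_2$ increases the form-bound by an arbitrarily small amount. The theorem of \cite{KiS} requires $\frac dp+\frac2q\le1$ here. For $b_1=0$ we recover the range $\frac dp+\frac1q<1$. Uniqueness in law already fails in this range \cite{GG}, so it cannot be added to Theorem \ref{thm1}.

We do not determine the optimal exponent in a fixed dimension. Our results show that $s_\delta$ is admissible and $\frac12$ is not.

Entropy and Fisher information are standard tools for singular diffusions, see e.g.\ \cite{FHM,C}. The usual entropy inequality needs $g\in L^1$. We replace it by an inequality with a weight in time, obtained by smoothing the density over times that solve Skorokhod reflection problems. The proof uses the classical fact that the score of a convolution is a conditional expectation of the score \cite{B}. The resulting weight has the form of an Az\'ema--Yor martingale \cite{AY}, and we treat it as in the proofs of Doob's maximal inequality. The drift in Theorem \ref{thm2}(i) is a realization of a random multiscale field. Random multiscale drifts of a different kind were used in \cite{HR} to disprove pathwise uniqueness.

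\section{Proof of Theorem \ref{thm1}}

In this section $s=s_\delta$ and $r=\frac s{1-s}>1$, so that
\begin{equation}\label{r}
\frac\delta4=1-\frac1{r^2}.
\end{equation}
Integrals without limits are over $t\in[0,1]$.

\subsection{A weighted entropy inequality}

Let $w\ge1$ be a continuous function on $[0,1]$. For $0<h\le1$ set
\[
\sigma_h(t):=\max\Big\{h^{r+1}+\int_0^t(hw-1),\ \sup_{0\le t'\le t}\int_{t'}^t(hw-1)\Big\}\ge0 .
\]
This is the path that starts at $h^{r+1}$, has velocity $hw-1$ and is reflected at zero. It is Lipschitz in $t$, uniformly in $h$. It is continuous and nondecreasing in $h$. We have $\sigma_1\ge1$, while $\sigma_h(t)=0$ if $2h\max w\le1$ and $2h^{r+1}\le t$. Hence, for $t>0$, we can define
\[
k(t):=\max\{h:\sigma_h(t)=0\}\in\,]0,1[,\qquad y(t):=k(t)w(t),
\]
and $k^{-r}$ is integrable. Since $\int_{t'}^t(k(t)w-1)\le0$ for all $t'<t$, we have $0<y\le1$. Finally,
\begin{equation}\label{refl}
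\partial_t\sigma_h=(hw-1)\mathbf 1_{\{h>k(t)\}}\qquad\text{for a.e. }t.
\end{equation}

\begin{lemma}\label{doob}
For $1<p\le r$ put $y_p:=1-\frac1p$ and $D_p(t):=\int_0^1h^{-p-1}\sigma_h(t)dh$. Then $D_p(0)\le1$ and
\[
\int k^{-p}(y-y_p)=(p-1)\big(D_p(1)-D_p(0)\big)+\int(w-y_p).
\]
\end{lemma}

\begin{proof}
We have $D_p(0)=\int_0^1h^{r-p}dh\le1$. Multiply \eqref{refl} by $(p-1)h^{-p-1}$, integrate in $h$ and $t$, and use
\[
(p-1)\int_k^1(wh^{-p}-h^{-p-1})dh=k^{-p}(y-y_p)-(w-y_p).
\]
Fubini's theorem applies because $k^{-p}$ is integrable.
\end{proof}

In the next two propositions $b\in C_c^\infty(\mathbb R\times\mathbb R^d)$, and $X$ solves the equation in \eqref{sde} with initial density
\begin{equation}\label{init}
\rho_0(z)=c_n\exp\big(-\sqrt{1+n^2|z-x|^2}\big),\qquad n\ge1.
\end{equation}
The density $\rho_t$ of $X_t$ satisfies $\partial_t\rho=\Delta\rho+{\rm div}(b\rho)$. Put $\rho_{t,\sigma}=e^{\sigma\Delta}\rho_t$ and
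\[
\mathcal E(t,\sigma)=\langle\rho_{t,\sigma}\log\rho_{t,\sigma}\rangle,\qquad
I(t,\sigma)=\langle|\nabla\rho_{t,\sigma}|^2/\rho_{t,\sigma}\rangle,
\]
\[
I(t)=I(t,0),\qquad Q(t)=\langle|b(t)|^2\rho_t\rangle.
\]

The ratio $\rho/\rho_0$ has initial value $1$ and solves a uniformly parabolic equation whose coefficients are bounded together with all their derivatives. Also, $\log\rho_0$ is Lipschitz. So, for bounded $\sigma$, the function $\rho_{t,\sigma}$ is comparable to $\rho_0$ and its derivatives are $O(\rho_0)$. Consequently $\mathcal E$ is $C^1$, $I$ is continuous, and the integrations by parts below are justified. The constants in these qualitative bounds will not enter the estimates.

\begin{proposition}[Entropy inequality]\label{ent}
There is $C=C(d,r)$ such that, for every continuous $w\ge1$,
\[
\int\frac{y(2-y)}{w}\,I\le\int\frac Qw+C+C\log\Big(1+\int(\sqrt Q+w)\Big).
\]
\end{proposition}

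\begin{proof}
Fix $t$. Let $W$ be a Brownian motion independent of $X$, and put
\[
S_\sigma:=(\nabla\log\rho_{t,\sigma})(X_t+\sqrt2W_\sigma).
\]
For $\sigma\le\sigma'$, the identity $\nabla\rho_{t,\sigma'}=e^{(\sigma'-\sigma)\Delta}\nabla\rho_{t,\sigma}$ says that $S_{\sigma'}=\mathbf E[S_\sigma\mid X_t+\sqrt2W_{\sigma'}]$. Therefore
\begin{equation}\label{score}
\mathbf E[S_\sigma\cdot S_{\sigma'}]=I(t,\sigma\vee\sigma').
\end{equation}
Integration by parts gives
\[
\partial_\sigma\mathcal E=-I(t,\sigma),\qquad \partial_t\mathcal E=-I(t,\sigma)-\mathbf E[b(t,X_t)\cdot S_\sigma].
\]
Define
\[
H(t):=\int_0^1\mathcal E(t,\sigma_h(t))dh,\qquad \zeta:=\int_0^1S_{\sigma_h(t)}dh.
\]
Since $\sigma_h$ is nondecreasing in $h$, \eqref{score} yields
\[
\mathbf E|\zeta|^2=2\int_0^1hI(t,\sigma_h)dh=k^2I(t)+2\int_k^1hI(t,\sigma_h)dh.
\]
Hence, by \eqref{refl}, for a.e.\ $t$,
\begin{align*}
H'&=-kI-w\int_k^1hI(t,\sigma_h)dh-\mathbf E[b\cdot\zeta]\\
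&=-\Big(k-\frac{wk^2}2\Big)I-\frac w2\mathbf E|\zeta|^2-\mathbf E[b\cdot\zeta]
\le-\frac{y(2-y)}{2w}I+\frac Q{2w}.
\end{align*}

It remains to bound $H(0)-H(1)$. From $\rho_{0,\sigma}\le(4\pi\sigma)^{-d/2}$ and $\sigma_h(0)=h^{r+1}$ we get $H(0)\le C$. By Jensen's inequality against an exponential density, every probability density $f$ satisfies
\[
\langle f\log f\rangle\ge-C-d\log\big(1+\langle|\cdot-x|f\rangle\big).
\]
Since $\mathbf E|X_1-x|\le C+\int\sqrt Q$ and $\sigma_h(1)\le1+\int w$, this gives the required lower bound on $H(1)$.
\end{proof}

\begin{proposition}\label{apr}
Suppose in addition that $b$ satisfies \eqref{fb} with a continuous $g$. Then, for $\frac12\le\gamma<s$,
\[
\int(I+Q)^\gamma\le C(d,\delta,\gamma)\Big(1+\int g^s\Big).
\]
\end{proposition}

\begin{proof}
Put
\[
G:=1+\frac4\delta g,\qquad F:=I+G,\qquad w:=F^{1-s}.
\]
Then $F/w=w^r$, $G/w\le G^s$ and $w\le\sqrt F$. By \eqref{fb} with $\varphi=\sqrt{\rho_t}$ we have $Q\le\frac\delta4F$. Substituting $I=F-G$ in Proposition \ref{ent} and using $y(2-y)\le1$, we obtain
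\[
\int w^r\Big(y(2-y)-\frac\delta4\Big)\le C\Theta,\qquad
\Theta:=1+\int g^s+\log\Big(1+\int\sqrt F\Big).
\]
By \eqref{r}, the integrand on the left equals $k^{-r}\psi(y)(y-y_r)$, where
\[
\psi(y):=y^r\Big(1+\frac1r-y\Big),\qquad\psi'(y)=(r+1)y^{r-1}(1-y).
\]
Thus $\psi$ is strictly increasing on $[0,1]$. Applying Lemma \ref{doob} with $p=r$, we get
\begin{equation}\label{rem}
\int k^{-r}\big(\psi(y)-\psi(y_r)\big)(y-y_r)+D_r(1)+\int w\le C\Theta.
\end{equation}
All three terms are nonnegative.

Now let $p=\frac\gamma{1-s}\in\,]1,r[$ and $\varepsilon=\frac12(y_r-y_p)$. By \eqref{rem},
\[
\int k^{-r}\mathbf 1_{\{y<y_p+\varepsilon\}}\le C\Theta.
\]
We have $\varepsilon\le y-y_p+\mathbf 1_{\{y<y_p+\varepsilon\}}$, $k^{-p}\le k^{-r}$ and $D_p\le D_r$. So Lemma \ref{doob} and \eqref{rem} give $\varepsilon\int k^{-p}\le C\Theta$. Since $w\le1/k$,
\[
\int F^\gamma=\int w^p\le C\Theta.
\]
As $\sqrt F\le F^\gamma$, the logarithm in $\Theta$ is absorbed by the left-hand side. Finally, $I+Q\le2F$.
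\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{limit}

\begin{definition}
A martingale solution of \eqref{sde} is a probability measure $\mathbb P_x$ on $C([0,1],\mathbb R^d)$ such that $\omega_0=x$ a.s., $\mathbb E_x\int_0^1|b(t,\omega_t)|dt<\infty$, and
\[
\varphi(\omega_t)+\int_0^t(-\Delta\varphi+b\cdot\nabla\varphi)(t',\omega_{t'})dt'
\]
is a martingale in the canonical filtration for every $\varphi\in C_c^2$.
\end{definition}

Extend $b$ and $g$ by zero for $t\notin[0,1]$. Let $b_n$ be a mollification in $(t,z)$ of $b\mathbf 1_{\{|b|\le n,\,|z|\le n,\,g(t)\le n\}}$. By Jensen's inequality and translation invariance, $b_n$ satisfies \eqref{fb} with the same $\delta$ and with $g_n$ a mollification of $g\mathbf 1_{\{g\le n\}}$. We take the mollification parameters so small that $b_n\to b$ a.e.\ and $\int g_n^s\le1+\int g^s$.

Let $\mathbb P^n$ be the law of the solution with drift $b_n$ and initial density \eqref{init}, and let $I_n$ be its Fisher information. Fix $\gamma\in\,]\frac12,s[$. Proposition \ref{apr} and Jensen's inequality give
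\begin{equation}\label{unif}
\sup_n\Big(\int I_n^\gamma+\mathbb E^n\int|b_n(t,\omega_t)|^{2\gamma}\Big)<\infty.
\end{equation}
Since $2\gamma>1$, the drift terms are bounded in probability in $C^{1-\frac1{2\gamma}}$. Hence a subsequence of $\mathbb P^n$ converges weakly to some $\mathbb P_x$, under which $\omega_0=x$.

Fisher information is lower semicontinuous under weak convergence. Proposition \ref{apr} and Fatou's lemma therefore show that $\rho_t$ exists for a.e.\ $t$, and they bound the first term in \eqref{est}. The second term is then bounded by \eqref{fb}. In particular,
\begin{equation}\label{lim}
\mathbb E_x\int|b(t,\omega_t)|^{2\gamma}<\infty.
\end{equation}

Every probability density satisfies $\langle\rho^{1+2/d}\rangle\le C\|\nabla\sqrt\rho\|_2^2$ by the Gagliardo--Nirenberg inequality. So, for Borel $O\subset[0,1]\times\mathbb R^d$ and $\Lambda>0$,
\[
\mathbb E^n\int\mathbf 1_O(t,\omega_t)\le C\Lambda^{-\gamma}+(C\Lambda)^{\frac d{d+2}}|O|^{\frac2{d+2}}.
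\]
Here we split the time integral according to whether $I_n(t)>\Lambda$. The same bound holds for $\mathbb P_x$. By tightness and the theorems of Egorov and Lusin, it follows that
\begin{equation}\label{conv}
\mathbb E^n\Big[\Phi\int f_n(t,\omega_t)\Big]\to\mathbb E_x\Big[\Phi\int f(t,\omega_t)\Big]
\end{equation}
whenever $\Phi$ is a bounded continuous functional of the path and the $f_n$ are uniformly bounded and converge to $f$ a.e. By \eqref{unif}, \eqref{lim} and truncation, \eqref{conv} also holds for $f_n=\mathbf 1_{[t_0,t_1]}b_n\cdot\nabla\varphi$. We can therefore pass to the limit in the martingale identities for $\mathbb P^n$. This proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

The notation of this section is independent of the previous one. We work with the velocity $u=-b$. We use the classical fact that for bounded Borel $u$ the equation $dX=u\,dt+\sqrt2\,dB$ has a unique law, which is Markov and Feller.

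The idea of (i) is as follows. A short pulse moves the particle into a family of small sets. These sets support a Hardy inequality, which allows a form-bounded velocity to keep the particle inside them and to push it in any prescribed direction for a much longer time. The pulse is in turn produced by small copies of the same mechanism, and so on. Only the last generation needs a large $g$.

\subsection{Parameters and a Hardy inequality}

We may assume $\frac12<s<s_\delta$. Choose $\kappa$ with
\[
\sqrt{1-\delta/4}<\kappa<\frac1s-1,
\]
and put $\alpha=\frac{1+\kappa}2\in\,]\frac12,1[$. Then $1-\kappa^2<\frac\delta4$ and $2s\alpha<1$. Hence there are $q<1$ close to $1$ and $\delta_1<\delta$ such that
\[
c_*:=(1-\kappa)^2q^{-2\kappa}\frac{1-q^{1+\kappa}}{1-q^{1-\kappa}}<\frac{\delta_1}4.
\]
For $j\ge0$ let
\[
t_j=q^j,\qquad \xi_j=C_0t_j^{-\alpha},\qquad\beta_j(t)=(1-\kappa)\xi_j(t_j/t)^\kappa.
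\]
If $t_{i+1}<t\le t_i$, then
\[
\frac{\sum_{j\le i}\beta_j(t)^2}{\sum_{j\le i}\xi_j^2}\le(1-\kappa)^2q^{-2\kappa}\frac{\sum_{l=0}^iq^{l(1-\kappa)}}{\sum_{l=0}^iq^{l(1+\kappa)}}\le c_*.
\]
We fix $C_0$ so large that
\begin{equation}\label{beta1}
4+\sum_{t_j\ge t}\beta_j(t)^2\le\frac{\delta_1}4\sum_{t_j\ge t}\xi_j^2\le Ct^{-2\alpha},\qquad0<t\le1.
\end{equation}
Note also that
\begin{equation}\label{beta2}
\int_0^t\beta_j=\xi_jt_j^\kappa t^{1-\kappa}\ge\xi_jt,\qquad0\le t\le t_j.
\end{equation}

Put $\theta=\frac12(\frac1\alpha-2s)\in\,]0,1-s[$, fix an integer $K\ge1/\theta$, and let $n=12(K+1)$. Two large integers remain to be chosen: first $L$, and then $R$.

Let $r=L^{-4}$. Let $J$ be the least integer for which $\tau:=q^{J+1}$ satisfies $\tau^\alpha\le r\log\frac1r$. Put
\[
N_0=\lfloor\tau r^{-2}\rfloor,\qquad P=N_0r,\qquad\ell=\frac P{16\sqrt{J+1}}.
\]
As $L\to\infty$ we have $N_0\to\infty$, $J\asymp\log\frac1r$, $P\asymp\tau^{1-\alpha}\log\frac1r\to0$ and $P^2=o(\ell)$. So for large $L$
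\begin{equation}\label{par}
\tau\le r,\qquad N_0r^{2-2s}\le\tfrac12r^\theta,\qquad \int_0^\tau\beta_j\le C_0\tau^{1-\alpha}\le\ell\le1\quad(j\le J).
\end{equation}

Let $N=R^3$, and let $v$ be the fraction of a cube in $\mathbb R^N$ occupied by its inscribed ball. Put
\[
M=\lceil R/v\rceil,\qquad\varrho_j=\frac{N-1}{R\xi_j},\qquad h=\frac{Rr}{\sqrt n}.
\]
We assume $h\ge L$ and $\varrho_J>R\ell$. We work in
\[
\mathbb R^d=A\oplus A'\oplus E\oplus E',\qquad A,A'\cong\mathbb R^n,\qquad E,E'\cong(\mathbb R^N)^{M(J+1)}.
\]
Higher dimensions are obtained by adding coordinates on which nothing depends.

Write $x\in E$ as $(x_{j,i})$, where $x_{j,i}\in\mathbb R^N$, $0\le j\le J$, $1\le i\le M$. Given shifts $z_{j,i}$, define
\[
U_j(x)=\min_{i\le M}{\rm dist}\big(x_{j,i},\,z_{j,i}+2\varrho_j\mathbb Z^N\big),\qquad Y_j=\frac{\varrho_j-U_j}R,\qquad\nu_j=-\nabla U_j.
\]
The vectors $\nu_j$ are orthonormal a.e., and $\Delta U_j\le(N-1)/U_j$ in the sense of distributions. If the shifts are independent and uniform modulo the lattices, then for every $x$
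\begin{equation}\label{start}
\mathbf P(Y_j(x)<0)=(1-v)^M\le e^{-R}.
\end{equation}

\begin{lemma}\label{hardy}
Let $\nabla_j$ be the gradient in the variables $(x_{j,i})_{i\le M}$. Then
\[
\frac{R^2\xi_j^2}4\langle\mathbf 1_{\{Y_j\ge\ell\}}\varphi^2\rangle\le(1+\varepsilon_R)\|\nabla_j\varphi\|_2^2+\varepsilon_R\|\varphi\|_2^2,
\]
where, for fixed $L$, $\varepsilon_R$ tends to zero faster than any power of $1/R$.
\end{lemma}

\begin{proof}
Put $\varrho=\varrho_j$, $a=R\xi_j=(N-1)/\varrho$ and $\eta=(e^{aR\ell/2}-1)^{-1}$. On the ball $\mathcal B=\{|z|<\varrho\}\subset\mathbb R^N$ consider
\[
Z(z)=\frac a2\min\big\{1,\eta(e^{a(\varrho-|z|)/2}-1)\big\}\frac z{|z|}.
\]
This field vanishes on $\partial\mathcal B$. Expanding $\int_{\mathcal B}|\nabla\varphi+Z\varphi|^2\ge0$ therefore gives
\[
\int_{\mathcal B}({\rm div}Z-|Z|^2)\varphi^2\le\int_{\mathcal B}|\nabla\varphi|^2.
\]
Since $(N-1)/|z|\ge a$, the function ${\rm div}Z-|Z|^2$ is at least $a^2/4$ for $|z|\le\varrho-R\ell$, and at least $-a^2\eta/4$ elsewhere. Poincar\'e's inequality on the circumscribed cube $\mathcal C$ gives
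\[
\int_{\mathcal B}\varphi^2\le\varrho^2\int_{\mathcal C}|\nabla\varphi|^2+2v\int_{\mathcal C}\varphi^2.
\]
Thus
\[
\frac{a^2}4\int_{|z|\le\varrho-R\ell}\varphi^2\le\Big(1+\frac{a^2\varrho^2\eta}4\Big)\int_{\mathcal C}|\nabla\varphi|^2+\frac{a^2\eta v}2\int_{\mathcal C}\varphi^2.
\]
Apply this in the variable $x_{j,i}$, sum over the cubes, integrate in the other variables and sum over $i$. It remains to use $Mv\le R+1$ and $aR\ell=R^2\xi_j\ell$.
\end{proof}

\subsection{The recursive construction}

An \emph{engine} will be a random pair $(m,f)$ of bounded Borel functions on $[0,1]\times\mathbb R^d$, where $m\ge0$ is a scalar and $f$ is a vector. Its randomness is independent of $B$. It has a depth $D\ge0$, an index $k\ge0$ and a type. We describe type $(A,E)$. The other three types are obtained by exchanging $A$ with $A'$, $E$ with $E'$, or both.

A \emph{command} for an engine of type $(A,E)$ is a Borel field $e(t,x)$ with values in the unit ball of $A'\oplus E'$ that does not depend on $x_A$. It produces the velocity
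\[
u=me+f.
\]
To \emph{run the engine at scale $\lambda$} on $[t_*,t_*+\lambda^2[$ means to replace $(m,f)$ by
\[
\lambda^{-1}(m,f)\big(\lambda^{-2}(t-t_*),\lambda^{-1}x\big).
\]
The run \emph{succeeds} if the rescaled $m$ satisfies $\int m(t,X_t)dt\ge R\lambda$.

An engine of depth $0$ is $m=R$, $f=0$.

An engine of depth $D\ge1$ uses independent engines of depth $D-1$, its \emph{children}. They are run at scale $r$, one after another, starting at time $0$. We write $(m',f')$ for the rescaled pair of the child that is running. The engine also uses a uniformly shifted tiling of $A$ by cubes of side $h$. Let $\Omega_1$ and $\Omega_2$ be the unions of the concentric cubes of sides $h(1-1/L)$ and $h/L$, respectively. Let $y\in\mathbb R^n$ be the position of $x_A$ relative to the centre of its cube. All shifts are independent.

\smallskip
\emph{Case $k<K$.} Choose uniform shifts $z_{j,i}$ in $E$. In the first phase, run $N_0$ children of index $k+1$ and type $(A,E')$, and set
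\[
m=0,\qquad f=\mathbf 1_{\Omega_1}(m'e_0+f'),\qquad e_0=(J+1)^{-1/2}\sum_{j\le J}\nu_j.
\]
In the second phase, $\tau<t\le1$, set
\[
m=2R\chi\mathbf 1_{\Omega_1},\qquad f=R\chi\mathbf 1_{\Omega_1}\sum_{t_j\ge t}\beta_j(t)\nu_j.
\]
Here $\chi(t,x)=1$ if $Y_j(x)\ge\ell$ for all $j\le J$ with $t_j\ge t$, and $\chi=0$ otherwise.

\smallskip
\emph{Case $k\ge K$.} In the first phase, run $10$ children of index $k+1$ and type $(A',E)$, and set
\[
m=0,\qquad f=\mathbf 1_{\Omega_1}(m'e_1+f'),\qquad e_1=-n^{-1/2}({\rm sgn}\,y_1,\dots,{\rm sgn}\,y_n)\in A.
\]
In the second phase, run $10/r$ children of index $k-K$ and type $(A,E)$, and set $(m,f)=\mathbf 1_{\Omega_2}(m',f')$.

\smallskip
At all remaining times $m=0$ and $f=0$. Note that $e_0$ and $e_1$ are commands for the children that receive them.

\begin{proposition}\label{cost}
If $L$ and then $R$ are large, the velocity of every engine, with any command, satisfies \eqref{fb} with a deterministic $g$ such that
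\[
\int_0^1g^s\le2^{-D}r^{-\theta k}R^{2s}+\big(4r^{k/K-1}\big)^s.
\]
\end{proposition}

\begin{proof}
At each time, the engines that are running form a chain with scales $1,r,\dots,r^l$. The velocity equals the velocity of the last engine of the chain multiplied by indicator functions. It can be nonzero in two situations.

\smallskip
1.~\emph{The last engine has depth $0$.} Take $g=R^2r^{-2D}$. Let $\Gamma(k,D)$ be the integral of $g^s$ over such times. Then $\Gamma(k,0)=R^{2s}$ and
\[
\Gamma(k,D)=\begin{cases}N_0r^{2-2s}\Gamma(k+1,D-1),&k<K,\\
10r^{2-2s}\Gamma(k+1,D-1)+10r^{1-2s}\Gamma(k-K,D-1),&k\ge K.\end{cases}
\]
For large $L$ we have $10r^{2-2s-\theta}+10r^{1-2s+K\theta}\le\frac12$. Together with \eqref{par}, this gives $\Gamma(k,D)\le2^{-D}r^{-\theta k}R^{2s}$ by induction.

\smallskip
2.~\emph{The last engine has index less than $K$ and is in its second phase.} Let $F\subset A\oplus A'$ be the set where all the rescaled factors $\mathbf 1_{\Omega_2}$ along the chain equal $1$. The command of the last engine is orthogonal to its vectors $\nu_j$. We use \eqref{beta1} and apply Lemma \ref{hardy} for fixed $(x_A,x_{A'})$. If $\delta_1(1+\varepsilon_R)\le\delta$, we obtain
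\begin{equation}\label{resid}
\|u\varphi\|_2^2\le\delta\|\nabla_{E\oplus E'}\varphi\|_2^2+4(J+1)\varepsilon_Rr^{-2l}\langle\mathbf 1_F\varphi^2\rangle.
\end{equation}

We show that $F$ is sparse. A step along the chain lowers the index by $K$ if it carries a factor $\mathbf 1_{\Omega_2}$, and raises it by $1$ otherwise. The last index is less than $K$. Hence $l>k/K-1$, and among the last $l-i$ steps at least $\frac{l-i}{K+1}-1$ carry such a factor.

The factor at scale $r^{i'}$ has period $hr^{i'}$. It selects a union of cubes of side $hr^{i'}/L$ having density $L^{-n}$, and this side is an integer multiple of all finer periods. So the densities multiply, and the density of $F$ in any cube of side $hr^i$, $0\le i\le l$, is at most
\[
L^nL^{-n(l-i)/(K+1)}=L^nr^{3(l-i)}.
\]
Therefore its density in any ball of radius $\varrho$ is at most
\[
C\big(\min\{1,(hr^l/\varrho)^3\}+r^{3l}\big),
\]
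where $C$ does not depend on $R$ or $l$.

Let $G$ be the kernel of $(r^l-\Delta)^{-1}$ on $\mathbb R^{2n}$. It is radial, has integral $r^{-l}$, and satisfies $0\le-G'(\varrho)\le C\varrho^{1-2n}$. Writing $G$ as a superposition of indicators of balls, we find
\[
\|G*\mathbf 1_F\|_\infty\le C(h^2r^{2l}+r^{2l})\le Ch^2r^{2l}.
\]
By Schur's test,
\[
\langle\mathbf 1_F\varphi^2\rangle\le Ch^2r^{2l}\big(\|\nabla_{A\oplus A'}\varphi\|_2^2+r^l\|\varphi\|_2^2\big).
\]
Since $\varepsilon_Rh^2\to0$, for large $R$ inequality \eqref{resid} gives \eqref{fb} with $g=\delta r^l\le4r^{k/K-1}$.
\end{proof}

\subsection{The motion of the particle}

Probabilities now refer to both $B$ and the shifts. We need two bounds on the unwanted displacements caused by $f$.

\begin{lemma}\label{var}
For large $L$, every engine of type $(A,E)$ and index $k$ satisfies
\[
\int_0^1\sup_x|f_{E'}(t,x)|dt\le C_1PR\,40^{k+1},
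\]
where $C_1$ does not depend on $L$, $R$, $k$ or $D$.
\end{lemma}

\begin{proof}
Denote the left-hand side by $V'(k,D)$, and let $V(k,D)=\int_0^1\sup_x(m+|f|)dt$. In both we take the supremum over realizations. Running an engine at scale $r$ multiplies these quantities by $r$. If $k<K$, then by \eqref{beta1} and $\alpha<1$,
\[
V(k,D)\le PV(k+1,D-1)+CR,\qquad V'(k,D)\le PV(k+1,D-1).
\]
If $k\ge K$, then
\[
V(k,D)\le10rV(k+1,D-1)+10V(k-K,D-1),
\]
and the same holds for $V'$. Assume $40P\le\frac12$ and $400r\le\frac12$. Induction on $D$ gives $V\le C_1R\,40^k$, and then the claim.
\end{proof}

\begin{lemma}\label{side}
Suppose that engines of type $(A,E)$ or $(A,E')$ are run, at arbitrary scales, on finitely many disjoint intervals of total length $T$. Each receives a command, and its velocity may be multiplied by an indicator function that does not depend on $x_A$. Assume that each engine is independent of its command, its indicator and the preceding motion, taken together. Let $Z_t$ be the integral of $u_A(t',X_{t'})$ over the parts of these intervals before time $t$. Then
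\[
\mathbf E\sup_t|Z_t|^2\le C(n)h^2T.
\]
\end{lemma}

\begin{proof}
Consider one engine at scale $1$. If its depth is $0$, then $Z=0$. Otherwise its velocity vanishes whenever a coordinate of $x_A$ lies in one of the gaps between the cubes of $\Omega_1$. These gaps have width $h/L\ge1$ and can be crossed only by the noise. If $[B]$ is the $\frac14$-H\"older seminorm of $B$ on $[0,1]$, each coordinate therefore makes at most $4[B]^4$ crossings. Hence $\sup|Z|\le C(n)h(1+[B]^4)$. At scale $\lambda$ we get $\mathbf E\sup|Z|^2\le C(n)h^2\lambda^2$.

By induction on the depth, the law of every engine is invariant under point reflections of $A$ and of $A'$, acting on both the argument and the vector $f$. Reflect $A$ about the position of the particle at the start of the run. This preserves the command, the indicator and the law of the noise. So the increment of $Z$ over the run has conditional mean zero given the past. These increments are thus martingale differences, and Doob's inequality completes the proof.
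\end{proof}

\begin{proposition}\label{succ}
If $L$ and then $R$ are large, every engine succeeds with probability at least $\frac12$, for every initial point and every command.
\end{proposition}

\begin{proof}
We use induction on $D$. The case $D=0$ is clear. None of the requirements on $L$ and $R$ below depends on $D$ or $k$.

Remove the engine's own factors $\mathbf 1_{\Omega_1}$ and $\mathbf 1_{\Omega_2}$, keeping those of its descendants, and let $X$ be the resulting process. We show that, with probability at least $\frac12$, it succeeds and the removed factors equal $1$ along its path. This suffices, because the two processes have the same law until one of these factors vanishes. By the induction hypothesis, each child succeeds with conditional probability at least $\frac12$ given the past.

The $A$-component of the velocity consists of $m'e_1$, in the first phase of the case $k\ge K$, and of the contributions of descendants of type $(A,\cdot)$. Apply Lemma \ref{side} to the first such descendant on each branch. Any engine between it and the root has type $(A',\cdot)$, so its indicators do not depend on $x_A$. The total time is at most $20r$. Hence
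\[
\mathbf P\Big(\sup|Z|>\frac h{20L}\Big)\le C(n)L^2r=C(n)L^{-2}.
\]
The tiling is uniformly shifted, and $h\to\infty$ as $R\to\infty$. So, with probability at least $0.9$,
\begin{equation}\label{good}
\max_i|y_i(0)|\le\frac h2-\frac hL,\qquad\sup_{t\le1}|Z_t+\sqrt2(B_t)_A|\le\frac h{10L}.
\end{equation}

\smallskip
\emph{Case $k\ge K$.} On the event \eqref{good}, we have
\[
|y_i(t)|\le\Big(|y_i(0)|-n^{-1/2}\int_0^{t\wedge10r^2}m'\Big)_++\frac h{5L}.
\]
To see this, integrate the equation for $y_i$ from its last zero before $t$, or from time $0$ if there is none. Thus the particle stays in $\Omega_1$. If one of the first ten children succeeds, the subtracted term reaches $n^{-1/2}Rr=h$. The particle then stays in $\Omega_2$ throughout the second phase. If moreover $1/r$ of the remaining $10/r$ children succeed, then $\int m\ge R$. These two conditions hold together with probability at least $0.9$.

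\smallskip
\emph{Case $k<K$.} On the event \eqref{good} the particle stays in $\Omega_1$. Write $Y_j(t)=Y_j(X_t)$. Put $p_j=R^{-1}(J+1)^{-1/2}m'$ in the first phase, $p_j=\chi\beta_j\mathbf 1_{\{t\le t_j\}}$ in the second, and $p_j=0$ in between. With probability at least $0.9$, at least $N_0/4$ children succeed and, by \eqref{start}, all $Y_j(0)$ are nonnegative. In that event
\begin{equation}\label{pulse}
Y_j(0)+\int_0^\tau p_j\ge\frac P{4\sqrt{J+1}}=4\ell,\qquad j\le J.
\end{equation}

It\^o's formula for mollifications of $U_j$ gives, on intervals where $U_j(X)>0$,
\[
R\big(Y_j(t)-Y_j(t')\big)\ge\int_{t'}^t\Big(u\cdot\nu_j-\frac{N-1}{U_j}\Big)+\sqrt2\int_{t'}^t\nu_j\cdot dB.
\]
The difference $u\cdot\nu_j-Rp_j$ equals $f'\cdot\nu_j$ in the first phase and vanishes afterwards. The children have type $(A,E')$, so by Lemma \ref{var} the integral of its modulus is at most
\[
C_1P^2R\,40^{K+1}\le R\ell/2.
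\]
Put $Y_*=\xi_J+3$. When $Y_j\le Y_*$, we have $(N-1)/U_j\le R\xi_j(1+O(1/R))$. The stochastic integrals are increments of $J+1$ one-dimensional Brownian motions. So for large $R$, with probability at least $0.9$,
\begin{equation}\label{incr}
Y_j(t)-Y_j(t')\ge\int_{t'}^tp_j-\xi_j(t-t')-\ell
\end{equation}
for all $j\le J$ and all intervals $[t',t]$ on which $Y_j\le Y_*$.

Assume \eqref{good}, \eqref{pulse} and \eqref{incr}. Let $t^*$ be the infimum of the times $t>\tau$ with $\chi(t,X_t)=0$, or $t^*=1$ if there is none. Let $\tau\le t\le t^*\wedge t_j$. If $Y_j<Y_*$ on $[0,t]$, then \eqref{beta2} and \eqref{par} give
\[
Y_j(t)\ge3\ell+\int_\tau^t\beta_j-\xi_jt\ge2\ell.
\]
Otherwise, we start from the last time before $t$ at which $Y_j\ge Y_*$ and obtain $Y_j(t)\ge Y_*-\xi_j-\ell\ge2\ell$. By continuity, $t^*=1$. Hence $\int m=2R(1-\tau)\ge R$ with probability at least $0.7$.
\end{proof}

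\subsection{Proof of Theorem \ref{thm2}(i)}

Fix $L$ and $R$ as above. Put $u=0$ on $[0,\frac12[$. Divide $[\frac12,1[$ into consecutive intervals of lengths $\lambda_i^2$, where $\lambda_i=c/i$, $i\ge1$. On the $i$-th interval run an independent engine of type $(A,E)$ at scale $\lambda_i$, with a constant unit command $e\in A'$.

By Proposition \ref{cost}, we can choose its index, and then its depth, so that it contributes at most $2^{-i}$ to $\int g^s$. Thus every realization of $b=-u$ is in $\mathbf F_\delta^s$. It is also bounded on $[0,T]\times\mathbb R^d$ for each $T<1$.

Wherever $m\ne0$ we have $f\in E$, so $|u|\ge m$. By Proposition \ref{succ}, each run succeeds with conditional probability at least $\frac12$. Since $\sum\lambda_i=\infty$ and $\sum\lambda_i^2<\infty$, the martingale convergence theorem gives
\begin{equation}\label{blow}
\int_{1/2}^1|b(t,X_t)|dt\ge R\sum_i\lambda_i\mathbf 1_{\{\text{run $i$ succeeds}\}}=\infty\qquad\text{a.s.},
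\end{equation}
for every value of $X_{1/2}$. By Fubini's theorem, there is a realization of $b$ for which \eqref{blow} holds for Lebesgue-a.e.\ value of $X_{1/2}$.

Any martingale solution with this drift has a Gaussian marginal at time $\frac12$. On each $[0,T]$, $T<1$, it coincides with the unique law for a bounded drift. It therefore satisfies \eqref{blow}, which contradicts the definition of a solution. \qed

\subsection{Proof of Theorem \ref{thm2}(ii)}

Fix $d\ge3$ and $\delta>0$. Call $c>0$ \emph{feasible} if the following holds for every probability measure $\mu$, every continuous map $\Phi$ with $\ell:=\sup|\Phi(x)-x|<\infty$, and every $\varepsilon>0$. There are $T\le\varepsilon$ and a bounded velocity on $[0,T]$ satisfying \eqref{fb} such that, for $X_0$ with law $\mu$,
\[
\int_0^T\sqrt g\le c\ell+\varepsilon,\qquad\mathbf P\big(|X_T-\Phi(X_0)|>\varepsilon\big)<\varepsilon.
\]
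We show that every $c>0$ is feasible.

\smallskip
1.~Let $V$ be a smooth compactly supported field. As $T\to0$, the velocity $V/T$ on $[0,T]$ reproduces the time-one map of $V$, with $\int\sqrt g=\|V\|_\infty$. A field of small norm that contracts small cubes brings most of $\mu$ arbitrarily close to finitely many points.

By the Feller property, it therefore suffices to verify feasibility when $\mu$ is carried by finitely many points $y_i$, which are to be sent to points $z_i$ with $|z_i-y_i|\le\ell$. Since $d\ge3$, a small change of the $z_i$ makes the segments $[y_i,z_i]$ disjoint. Taking $V=z_i-y_i$ near the $i$-th segment, we see that $c=1$ is feasible.

\smallskip
2.~Suppose that $c$ is feasible. Near each segment use coordinates $(x_1,x_\perp)$, with the $x_1$-axis directed along the segment. For small $a,\eta,\lambda>0$, alternate the following two operations, cut off to fixed disjoint neighbourhoods of the segments.
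\begin{itemize}
\item[(A)] Increase $x_1$ by $\lambda\sqrt{1-a^2}$ and move $x_\perp$ towards $0$ by $\min\{a\lambda,|x_\perp|\}$. This is a continuous map with displacement at most $\lambda$.
\item[(B)] Diffuse for time $(a\lambda)^2/(8d)$ with velocity $\frac\eta{a\lambda}\mathbf 1_{\{|x_\perp|\le a\lambda\}}$ in the $x_1$-direction.
\end{itemize}

Measure length in units of $a\lambda$ and time in units of $(a\lambda)^2$. Then, away from the cutoff, the motion of $x_\perp$ does not depend on the parameters. Operation (A) lowers $|x_\perp|$ by $1$, or to zero. Operation (B) adds an independent vector of mean length at most $\frac12$. So $x_\perp$ returns to $0$ after a number of cycles with finite mean. By the law of large numbers, the average time per cycle spent in $\{|x_\perp|\le1\}$ tends to some $c_1=c_1(d)>0$.

Take $a=c_1\eta$. As $\lambda\to0$, the particle follows the segment with probability tending to $1$. Its average advance per cycle is
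\[
\lambda\big(\sqrt{1-a^2}+c_1\eta a\big)\ge\lambda(1+a^2/3).
\]
We stop the operations near the $i$-th segment after the number of cycles needed to reach $z_i$ at this rate. The total time is $O(\lambda)$.

In the plane, $\|(\eta^{10}-\Delta)^{-1}\mathbf 1_{\{|z|\le1\}}\|_\infty\le C\log\frac1\eta$. Apply Schur's test in two of the coordinates $x_\perp$, and use a partition of unity to separate the segments. For small $\eta$ this shows that the velocity in (B) satisfies \eqref{fb} with
\[
g=\delta\eta^{10}(a\lambda)^{-2}+O(1)\qquad(\lambda\to0).
\]
Each operation (B) thus contributes at most $\eta^5\lambda+O(\lambda^2)$ to $\int\sqrt g$.

For fixed $\lambda$, replace the maps (A), from first to last, by the velocities provided by the feasibility of $c$. All operations are Feller, so the joint law of the initial and final positions changes arbitrarily little. It follows that
\[
\frac{c+\eta^5}{1+c_1^2\eta^2/3}
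\]
is feasible. The infimum of the feasible constants is therefore at most $3\eta^3/c_1^2$. Letting $\eta\to0$, we see that it is zero.

\smallskip
3.~Start at $0$ and concatenate velocities that realize the translation by a fixed unit vector, with $c=\varepsilon=2^{-i}$ at step $i\ge1$. At each step take for $\mu$ the current law of the particle. The steps end at some time $T_\infty\le1$, after which we put $u=0$. Then $b=-u\in\mathbf F_\delta^{1/2}$. The law of a solution before $T_\infty$ is unique, and by the Borel--Cantelli lemma its path is a.s.\ unbounded as $t\uparrow T_\infty$. So there is no martingale solution. \qed

\end{document}
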